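\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\mm{\mathfrak{m}}

\begin{document}

\title[Primes of bounded multidegree]{Primes of bounded multidegree have bounded regularity exactly up to three blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\ZZ^n$-graded prime ideal is Cartwright-Sturmfels when no coefficient of its multidegree exceeds one, and its regularity is then at most $n$. We determine what remains of this bound when the coefficients may be as large as $d$. Over an algebraically closed field of characteristic zero and for $n\leq 3$, the regularity is bounded by a function of $d$ alone, whatever the number of variables. The case $n=1$ is a theorem of Caviglia, Chardin, McCullough, Peeva and Varbaro. For $n\geq 4$ there is no such bound over any field, even for $d=2$ and even for the degrees of the generators. We also give primes with $d=2$ and two variables in each block that need generators of degree doubly exponential in $n$.
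\end{abstract}
\maketitle

\section{Introduction}

A numerical condition on a multigraded ideal can control all of its syzygies. The best known instance is the class of Cartwright-Sturmfels ideals, which grew out of \cite{CS} and was developed in \cite{CDG1,CDG2,CDG3}. For a $\ZZ^n$-graded prime $P$, let $\mu(P)$ be the largest coefficient of its multidegree. By a theorem of Brion \cite{Br}, $P$ is Cartwright-Sturmfels as soon as $\mu(P)=1$. It then has regularity at most $n$, although its height and its degree can be arbitrarily large.

Conca, De Negri and Welker \cite{CDW} proved that generalized binomial edge ideals are Cartwright-Sturmfels, and observed how quickly the property is lost for higher minors. Their obstructions can be read off the multidegree. A determinantal ideal of intermediate size has $\mu>1$, and a regular sequence of minors arranged in a cycle produces a coefficient $2$. This raises the question of how much of the theory survives for $\mu(P)\leq d$. The invariant $\mu$ was studied by Caminata, Cid-Ruiz and Conca \cite{CCC}, who showed that it does not grow when blocks of variables are eliminated. For $n=1$ it is the degree. In that case Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV} bounded the regularity of $P$ in terms of $d$, using the solution of Stillman's conjecture \cite{AH}, and McCullough and Peeva \cite{MP} showed that the bound cannot be polynomial. So the regularity is bounded independently of the number of variables both for $d=1$ and for $n=1$, for quite different reasons.

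The goal of this paper is to decide, in characteristic zero, for which pairs $(n,d)$ such a bound exists. The answer is: exactly when $d=1$ or $n\leq 3$, see Corollary \ref{cor:threshold}. The bound for three blocks is Theorem \ref{main}, which also allows further blocks of bounded total size. It does not follow from the case $n=1$, since the degree of $P$ is the sum of an unbounded number of coefficients. We first project $P$ onto a multiview ideal by eliminating boundedly many variables (Proposition \ref{prop:multiview}). We then write a multiview algebra with three blocks as a ring of invariants of one fixed group (Proposition \ref{prop:invariants}), which makes Stillman-type bounds available. The second step rests on the finite classification of triples of subspaces, which has no analogue for quadruples \cite{GP}.

We conclude with counterexamples over an arbitrary field. Primes with four blocks and $\mu\leq 2$ need generators of unbounded degree (Theorem \ref{four}), and with $n$ blocks of two variables this degree can be doubly exponential in $n$ (Theorem \ref{doubly}). Our bound is not explicit, and we do not know whether it holds in positive characteristic.

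\section{Multidegrees and Cartwright-Sturmfels ideals}
\label{section:mdeg}

Let $K$ be a field and let $S=K[x_{ij}\mid 1\leq j\leq n,\ 1\leq i\leq m_j]$, with $\deg x_{ij}=e_j\in\ZZ^n$. We call $S_{e_j}$ the $j$-th block. Regularity and degrees of generators refer to the total degree. For $a\in\ZZ^n$ and $A\subseteq[n]$ we put $a(A)=\sum_{j\in A}a_j$ and $|a|=a([n])$.

Let $P$ be a $\ZZ^n$-graded prime and write the Hilbert series of $S/P$ as $\mathcal K(Z)/\prod_j(1-Z_j)^{m_j}$. The multidegree of $P$ is the homogeneous part of lowest degree of $\mathcal K(1-Z_1,\dots,1-Z_n)$.

\begin{definition}
We denote by $\mu(P)$ the largest coefficient of the multidegree of $P$.
\end{definition}

Neither $\mu(P)$ nor $\reg S/P$ changes if we adjoin new variables or factor out a linear form of $P$. We call $P$ nondegenerate if it contains no linear form and all $m_j\geq 1$. A $\ZZ^n$-graded ideal is Cartwright-Sturmfels if its multigraded generic initial ideal is radical. The following combines \cite{Br} with \cite{CDG1}; see \cite[Section 2]{CDG3} and \cite{CCC}.

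\begin{proposition}\label{prop:brion}
Over an algebraically closed field, a $\ZZ^n$-graded prime $P$ is Cartwright-Sturmfels if and only if $\mu(P)=1$. In this case $\reg P\leq n$.
\end{proposition}

For the rest of this section $K$ is algebraically closed. If $P$ contains no block, it defines a variety $X\subseteq\prod_j\PP^{m_j-1}$, and we also write $\mu(X)$ for $\mu(P)$. A linear section of type $a\in\NN^n$ is a subscheme $\Lambda$ of $\prod_j\PP^{m_j-1}$ defined by $a_j$ independent forms of $S_{e_j}$ for each $j$. The coefficients of the multidegree are the intersection numbers $\deg_aX=X\cdot\Lambda$ with $|a|=\dim X$, see \cite[Section 2]{CCC}. For such $a$ we use two standard facts \cite[Chapter 12]{Fu}.

\begin{itemize}
\item[(B1)] If $\Lambda$ is general, then $X\cap\Lambda$ is finite of length $\deg_aX$ and lies in any prescribed dense open subset of $X$. In characteristic zero it is reduced.
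\item[(B2)] For every $\Lambda$, the set $X\cap\Lambda$ has at most $\deg_aX$ isolated points.
\end{itemize}

\begin{definition}
Let $V$ be a finite dimensional vector space and let $\phi_j\colon S_{e_j}\to V$ be nonzero linear maps. The kernel of
\[
S\longrightarrow \Sym(V)[t_1,\dots,t_n],\qquad x_{ij}\longmapsto\phi_j(x_{ij})\,t_j,
\]
is called a multiview ideal.
\end{definition}

Multiview ideals are prime and Cartwright-Sturmfels \cite{AST,Li,CDG2}. We end the section with three results that are needed in Sections \ref{section:three} and \ref{section:main}.

\begin{proposition}[{\cite[Lemma 3.2]{CH}}]\label{prop:CH}
Let $I_1,\dots,I_n$ be nonzero ideals of a polynomial ring generated by linear forms, and put $I_A=\sum_{j\in A}I_j$. For $a\in\NN^n$ one has
\[
I_1^{a_1}\cdots I_n^{a_n}=\bigcap_{\emptyset\neq A\subseteq[n]}I_A^{a(A)}.
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem D]{AH}}]\label{prop:AH}
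There is a function $E(k,e)$ with the following property. Let $I$ be an ideal generated by at most $k$ polynomials of degree at most $e$, in any number of variables.
\begin{itemize}
\item[(1)] Each minimal prime of $I$ is generated by at most $E(k,e)$ polynomials of degree at most $E(k,e)$.
\item[(2)] If the generators are forms, then all shifts in the minimal free resolution of $I$ are at most $E(k,e)$.
\end{itemize}
\end{proposition}

\begin{proposition}[{\cite[Section 1.3]{SS}}]\label{prop:SS}
Let $M$ be a finitely generated module over the twisted commutative algebra $E\mapsto\Sym(E\otimes\mathbb C^D)$. Then $M$ has finite regularity. That is, $\reg M(E)$ is bounded independently of the vector space $E$.
\end{proposition}

\section{A projection argument}
\label{section:proj}

In this section $K$ is algebraically closed of characteristic zero, and $P$ is a nondegenerate $\ZZ^n$-graded prime with variety $X$. Our aim is Proposition \ref{prop:multiview}. Its proof adapts the classical fact that projecting a variety from one of its points lowers the degree.

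Let $W=(W_1,\dots,W_n)$ be a tuple of nonzero subspaces $W_j\subseteq S_{e_j}$, and let $S_W$ be the subalgebra they generate. The prime $P\cap S_W$ is nondegenerate. Its variety $X_W$ is the closure of the image of $X$ under the corresponding linear projections. For $\emptyset\neq A\subseteq[n]$ we write $X_A$ for the image of $X$ in $\prod_{j\in A}\PP^{m_j-1}$. This is the case where $W_j=S_{e_j}$ for $j\in A$ and $\dim W_j=1$ otherwise. For the varieties $X_A$, the next lemma is \cite[Theorem C]{CCC}.

\begin{lemma}\label{lem:monotone}
One has $\mu(X_W)\leq\mu(X)$.
\end{lemma}

\begin{proof}
Choose the variables so that $x_{1j}\in W_j$, and let $X^\circ$ be the open subset of $X$ where all $x_{1j}\neq 0$. Among the functions $x_{ij}/x_{1j}$ choose a transcendence basis of $K(X)$ over $K(X_W)$, with $b_j$ members from the $j$-th block. It gives a dominant morphism $X^\circ\to X_W\times\mathbb A^{|b|}$, whose fibers over a dense open set $\Omega$ are finite and nonempty.

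Let $|a|=\dim X_W$. Take a general linear section $\Lambda'$ of type $a$ in the ambient space of $X_W$, and then a general $c\in\mathbb A^{|b|}$. By (B1), the set $(X_W\cap\Lambda')\times\{c\}$ consists of $\deg_aX_W$ points of $\Omega$. Its preimage is $X^\circ\cap\Lambda$ for a linear section $\Lambda$ of type $a+b$. Hence $X\cap\Lambda$ has at least $\deg_aX_W$ isolated points in $X^\circ$, and (B2) gives $\deg_aX_W\leq\deg_{a+b}X$.
\end{proof}

Let $N=\{j: m_j\geq 2\}$. For $p\in X$ we define $W(p)$ as follows. For $j\in N$ we take the forms of $S_{e_j}$ vanishing at $p$, and for $j\notin N$ we take $S_{e_j}$.

\begin{lemma}\label{lem:drop}
Let $p\in X$ be general and $X'=X_{W(p)}$. If $\dim X'=\dim X\geq 1$, then $\mu(X')<\mu(X)$.
\end{lemma}

\begin{proof}
Suppose that $\deg_aX>0$. The pairs consisting of a point of $X$ and a linear section of type $a$ through it form an irreducible variety. By (B1), the pairs whose section meets $X$ in a finite set form a nonempty open subset. Hence, for general $p$ and every such $a$, a general section of type $a$ through $p$ meets $X$ in a finite set.

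Now choose $a$ with $\deg_aX'=\mu(X')$. Note that $a_j=0$ for $j\notin N$. The proof of Lemma \ref{lem:monotone} applies with $b=0$, and $\Lambda$ is then a general section of type $a$ through $p$. It shows that $X\cap\Lambda$ has at least $\mu(X')$ isolated points in $X^\circ$. In particular $\deg_aX>0$, so $p$ is an isolated point as well. Since $N\neq\emptyset$, the point $p$ is not in $X^\circ$. By (B2) we get $\deg_aX\geq\mu(X')+1$.
\end{proof}

The next lemma treats the case where all dimensions drop. The dimension count in its proof is one half of the formula of Li \cite{Li} for the dimension of a multiview variety.

\begin{lemma}\label{lem:terminal}
Let $p\in X$ be general, $W=W(p)$ and $X'=X_W$. If $\dim X'_A<\dim X_A$ for all nonempty $A\subseteq N$, then $P\cap S_W$ is a multiview ideal.
\end{lemma}

\begin{proof}
The variables of the blocks outside $N$ do not occur in the generators of $P$. They can be sent to new independent vectors, so we may assume $N=[n]$.

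Let $\mm$ be the maximal ideal of the regular local ring $\mathcal O_{X,p}$, and put $V=\mm/\mm^2$. Choose $\ell_j\in S_{e_j}$ with $\ell_j(p)\neq0$, and let $\phi_j\colon W_j\to V$ send $w$ to the class of $w/\ell_j$. Set $V_j=\phi_j(W_j)$. The dimension of $\sum_{j\in A}V_j$ is the rank of the differential of $X\to X_A$ at $p$. By generic smoothness,
\begin{equation}\label{eq:rank}
\dim\sum_{j\in A}V_j=\dim X_A\geq\dim X'_A+1\qquad\text{for all }\emptyset\neq A\subseteq[n].
\end{equation}
Let $Q\subseteq S_W$ be the multiview ideal of the maps $\phi_j$, and let $Y$ be its variety. A multihomogeneous $F\in P\cap S_W$ of degree $b$ vanishes on the functions $w/\ell_j$. Passing to $\mm^{|b|}/\mm^{|b|+1}=\Sym^{|b|}V$ shows that $F\in Q$. So $Y\subseteq X'$, and it remains to prove $\dim Y\geq\dim X'$.

Choose $a$ with $|a|=\dim X'$ and $\deg_aX'>0$. A general section of type $a$ meets $X'$, hence $a(A)\leq\dim X'_A$ for all $A$. Fix $i$ and form the list of subspaces that contains $a_j$ copies of each $V_j$ and one more copy of $V_i$. By \eqref{eq:rank}, any $k$ members of this list span a space of dimension at least $k$. By Rado's theorem \cite{Ra}, we can pick linearly independent vectors, one from each member.

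Consequently, if we take $a_j$ general forms in each $W_j$, then their images span a subspace $L\subseteq V$ containing no $V_i$. Some linear functional on $V$ therefore vanishes on $L$ and on no $V_i$. It defines a point of $Y$ at which the chosen forms vanish. Thus a general section of type $a$ meets $Y$, and $\dim Y\geq|a|$.
\end{proof}

\begin{proposition}\label{prop:multiview}
If $\mu(P)\leq d$, then there are nonzero subspaces $W_j\subseteq S_{e_j}$, each of codimension at most $(2^n-1)(d-1)+1$, such that $P\cap S_W$ is a multiview ideal.
\end{proposition}

\begin{proof}
Put $\Phi(X)=\sum_{\emptyset\neq A\subseteq[n]}(\mu(X_A)-1)$. By Lemma \ref{lem:monotone} we have $0\leq\Phi(X)\leq(2^n-1)(d-1)$. We show by induction on $\Phi(X)$ that codimension at most $\Phi(X)+1$ suffices.

Take a general $p\in X$ and put $X'=X_{W(p)}$. If Lemma \ref{lem:terminal} applies, we are done. Otherwise $\dim X'_A=\dim X_A\geq1$ for some nonempty $A\subseteq N$. The variety $X'_A$ is obtained from $X_A$ by the same construction, applied at the image of $p$, which is general. Lemma \ref{lem:drop} gives $\mu(X'_A)<\mu(X_A)$. By Lemma \ref{lem:monotone} no other summand of $\Phi$ increases. Hence $\Phi(X')<\Phi(X)$, and we apply the induction hypothesis to $X'$.
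\end{proof}

We also need equations that define $X$ generically.

\begin{lemma}\label{lem:generic}
If $\mu(P)\leq d$, then $P$ is a minimal prime of the ideal generated by $P_{(d,\dots,d)}$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $\Xi$ of $K(X)$ among the functions $x_{ij}/x_{1j}$ with $i\geq2$, and let $\eta$ be one of the remaining functions. Let $W$ be spanned by the $x_{1j}$ and the numerators of the members of $\Xi\cup\{\eta\}$. Then $X_W$ is a hypersurface. The degrees of its equation in the $n$ blocks are the coefficients of its multidegree, so they are at most $d$ by Lemma \ref{lem:monotone}. Multiplying by powers of the $x_{1j}$ gives a form $F_\eta\in P_{(d,\dots,d)}$.

Let $P'\subseteq P$ be a $\ZZ^n$-graded prime containing all $F_\eta$. Modulo $P'$ the set $\Xi$ is algebraically independent, and every $\eta$ is algebraic over it. Hence $\dim S/P'=\dim S/P$ and $P'=P$.
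\end{proof}

\section{Multiview algebras with three blocks}
\label{section:three}

We keep the assumptions on $K$. Let $V_1,V_2,V_3$ be nonzero subspaces with sum $V$. We present the algebra $K[V_1t_1,V_2t_2,V_3t_3]$ as the ring of invariants of a group that does not depend on the subspaces.

By the classification of triples of subspaces, that is, of representations of a quiver of type $D_4$ \cite{Ga}, there are vector spaces $U$ and $E_\alpha$, for $\emptyset\neq\alpha\subseteq[3]$, such that
\[
V=(U\otimes K^2)\oplus\bigoplus_\alpha E_\alpha,\qquad V_i=U_i\oplus\bigoplus_{\alpha\ni i}E_\alpha .
\]
Here $u'$ and $u''$ denote the two copies of $u\in U$ in $U\otimes K^2$, and
\[
U_1=\{u''\mid u\in U\},\qquad U_2=\{u'\mid u\in U\},\qquad U_3=\{u''-u'\mid u\in U\}.
\]

Adjoin nine variables to $\Sym V$:
\[
B=\Sym(V)[\epsilon_1',\epsilon_1'',\epsilon_2',\epsilon_2'',\epsilon_3',\epsilon_3'',z_{12},z_{13},z_{23}].
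\]
The group $\SL_2$ acts in the standard way on the pairs $(u',u'')$ and $(\epsilon_i',\epsilon_i'')$, and it fixes the other variables. Write $[u,v]=u'v''-u''v'$ and put
\[
z_1=[\epsilon_2,\epsilon_3],\qquad z_2=[\epsilon_3,\epsilon_1],\qquad z_3=[\epsilon_1,\epsilon_2].
\]
We now have an element $z_A$ for each nonempty proper subset $A$ of $[3]$. By the first fundamental theorem for $\SL_2$, the algebra $B^{\SL_2}$ is generated by the spaces $E_\alpha$, the $z_A$, and the brackets $[u,\epsilon_i]$ and $[u,v]$ with $u,v\in U$.

For each nonempty $A\subseteq[3]$ we define a grading $\deg_A$ of $B$, with values in $\frac12\ZZ$, by the following table.
\[
\begin{array}{c|cccc}
 & E_\alpha & u',u'' & \epsilon_j',\epsilon_j'' & z_{jk}\\ \hline
A=\{i\} & 1\text{ if }i\in\alpha & \frac12 & \frac12\text{ if }j=i,\ -\frac12\text{ if }j\neq i & 0\\
|A|\geq2 & 1\text{ if }A\cap\alpha\neq\emptyset & 1 & 0 & -1\text{ if }A=\{j,k\}
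\end{array}
\]
The degrees not listed are $0$. These gradings are preserved by $\SL_2$, and they take integer values on $B^{\SL_2}$. We have $\deg_Az_A=-1$ and $\deg_Az_{A'}=0$ for $A'\neq A$. We abbreviate $\deg=\deg_{[3]}$, which is the degree in $V$, and $\deg_i=\deg_{\{i\}}$.

Let the torus $\GG_m^4$ act on $B$ through the four integer gradings
\[
2\Big(\deg_A-\sum_{i\in A}\deg_i\Big),\qquad |A|\geq2,
\]
and put $G=\SL_2\times\GG_m^4$. The algebra $B^G$ is graded by $a=(\deg_1,\deg_2,\deg_3)$, and on its component of degree $a$ one has $\deg_A=a(A)$ for all $A$.

Let $\sigma\colon B\to\Sym V$ be the identity on $V$, with $\sigma(z_{jk})=1$, and let it send the three pairs $(\epsilon_i',\epsilon_i'')$ to $(1,0)$, $(0,1)$ and $(-1,-1)$. Then $\sigma(z_A)=1$ for all $A$, and $u\mapsto\sigma[u,\epsilon_i]$ is an isomorphism from $U$ to $U_i$.

\begin{proposition}\label{prop:invariants}
Sending $g\in B^G$ of degree $a$ to $\sigma(g)\,t_1^{a_1}t_2^{a_2}t_3^{a_3}$ defines an isomorphism
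\[
B^G\cong K[V_1t_1,V_2t_2,V_3t_3].
\]
\end{proposition}

\begin{proof}
We first prove injectivity. Let $\GG_m^7$ act through the seven gradings $2\deg_A$. It rescales the three pairs $\epsilon_i$ and the three variables $z_{jk}$ independently of each other. Moreover $\SL_2$ is transitive on triples of distinct points of $\PP^1$. So the values that $\sigma$ assigns to the nine new variables form a point of $\mathbb A^9$ with dense orbit under $\SL_2\times\GG_m^7$. A homogeneous $g\in B^G$ is a semi-invariant of this group. If $\sigma(g)=0$, then $g$ vanishes on a dense set, and so $g=0$.

Next we show that the image lies in the given algebra. Let $I_A\subseteq\Sym V$ be generated by $\sum_{i\in A}V_i$, and put $I_A^b=\Sym V$ for $b\leq0$. Each of the generators $g$ of $B^{\SL_2}$ listed above satisfies $\sigma(g)\in I_A^{\deg_Ag}$ for all $A$. Indeed, $\sigma[u,\epsilon_i]\in V_i$, the bracket $[u,v]$ lies in each $I_{\{i\}}$, and $I_A$ contains $U\otimes K^2$ when $|A|\geq2$. Hence for a nonzero $g\in B^G$ of degree $a$, the element $\sigma(g)$ is a nonzero form of degree $|a|$ in $\bigcap_AI_A^{a(A)}$. Taking $|A|=2$ gives $a(A)\leq|a|$, so $a\in\NN^3$. Proposition \ref{prop:CH} now yields $\sigma(g)\in V_1^{a_1}V_2^{a_2}V_3^{a_3}$.

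Finally, let $\{i,j,k\}=[3]$, $u\in U$, and $x\in E_\alpha$ with $i\in\alpha$. The elements
\begin{equation}\label{eq:gens}
[u,\epsilon_i]\,z_{jk}\qquad\text{and}\qquad x\prod_{A\cap\alpha\neq\emptyset,\ i\notin A}z_A
\end{equation}
have $\deg_A=1$ if $i\in A$ and $\deg_A=0$ otherwise. So they lie in $B^G$, and their images span $V_it_i$.
\end{proof}

Through \eqref{eq:gens} we regard $B^G$ as a quotient of $\Sym(V_1\oplus V_2\oplus V_3)$. The modules of covariants become modules over this polynomial ring, graded by $\deg$.

\begin{lemma}\label{lem:covariants}
For every finite dimensional representation $L$ of $G$ there is a number $\rho(L)$ such that $\reg\,(B\otimes L)^G\leq\rho(L)$ for all choices of $U$ and the $E_\alpha$.
\end{lemma}

\begin{proof}
The module $(B\otimes L)^G$ and its Koszul complex on $V_1\oplus V_2\oplus V_3$ are functorial in the eight spaces $U$ and $E_\alpha$. Embed all of them into one space $E$. These embeddings split, so the Koszul complex is a direct summand of the one obtained when all eight spaces equal $E$. It is therefore enough to treat this case. Everything is defined over $\mathbb Q$, so we may also assume $K=\mathbb C$.

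Now $V=E\otimes\mathbb C^9$ and $V_1\oplus V_2\oplus V_3=E\otimes\mathbb C^{15}$. Thus $M(E)=(B\otimes L)^G$ is a module over the twisted commutative algebra $\Sym(E\otimes\mathbb C^{15})$, and $\deg$ is its degree as a polynomial functor. By the Cauchy formula, only Schur functors with at most nine rows occur in $B$, and hence in $M$. So a subquotient of $M$ is zero if it vanishes on $\mathbb C^9$. By Hilbert's finiteness theorem, $M(\mathbb C^9)$ is a finitely generated $B^G$-module. It follows that $M$ is generated by finitely many of its graded components, each of finite length. We conclude by Proposition \ref{prop:SS}.
\end{proof}

The grading $\deg$ is not positive on $B$. To work with minimal resolutions we use the weight
\[
w=14\deg-2\sum_{\emptyset\neq A\subsetneq[3]}\deg_A .
\]
The space $E_\alpha$ has weight $8$, $4$ or $2$ according as $|\alpha|$ is $1$, $2$ or $3$. The variables $u',u''$ have weight $5$, the $\epsilon_i',\epsilon_i''$ have weight $1$, and the $z_{jk}$ have weight $2$. On $B^G$ one has $w=8\deg$.

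\section{Bounds and counterexamples}
\label{section:main}

We can now prove the bound. The last step, taking invariants of a free resolution, is a familiar device in invariant theory.

\begin{theorem}\label{main}
There is a function $f(d,s)$ with the following property. Let $K$ be algebraically closed of characteristic zero, and let $P\subseteq S$ be a $\ZZ^n$-graded prime with $\mu(P)\leq d$ and $\sum_{j\geq4}m_j\leq s$. Then
\[
\reg S/P\leq f(d,s).
\]
In particular, for $n\leq3$ the regularity is bounded in terms of $d$ alone.
\end{theorem}

\begin{proof}
In this proof, bounded means bounded in terms of $d$ and $s$. We factor out the linear forms of $P$ and add or discard blocks as needed. So we may assume that $P$ is nondegenerate and $3\leq n\leq s+3$.

By Lemma \ref{lem:monotone} we have $\mu(X_{[3]})\leq d$. Proposition \ref{prop:multiview} gives subspaces $W_j\subseteq S_{e_j}$, for $j=1,2,3$, of codimension at most $7d$ with the following property. If $S'$ is the subalgebra they generate, then $Q=P\cap S'$ is a multiview ideal. Write $S=S'[y_1,\dots,y_k]$, where the $y_i$ are linear forms and $k\leq 21d+s$. Since $Q$ contains no linear form, the maps defining it are injective. By Proposition \ref{prop:invariants},
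\[
S/QS=C^G,\qquad\text{where } C=B[y_1,\dots,y_k].
\]
Here each $y_i$ is $G$-invariant, of degree $1$ and weight $8$. The polynomial ring $C$ carries an action of $\widetilde G=G\times\GG_m$, where the last factor records $\deg$. It is positively graded by $w$, and $\widetilde G$ preserves this grading.

Let $\bar P=P/QS$. This prime of $(S'/Q)[y_1,\dots,y_k]$ contracts to zero in $S'/Q$, so its height is at most $k$. By Lemma \ref{lem:generic} and prime avoidance, $\bar P$ is a minimal prime of an ideal $(f_1,\dots,f_k)$ generated by forms of total degree $nd$. In $C$ these forms have weight $8nd$. Hence they are polynomials of degree at most $8nd$ in the variables of $C$.

Since $C^G$ is a direct summand of $C$, some prime of $C$ contracts to $\bar P$. It contains a minimal prime $\qq$ of $(f_1,\dots,f_k)C$. The minimality of $\bar P$ gives $\qq\cap C^G=\bar P$. The ideal $\qq$ is homogeneous for $w$, and it is $\widetilde G$-stable because $\widetilde G$ is connected. Therefore
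\[
(C/\qq)^G=S/P.
\]

By Proposition \ref{prop:AH}(1), the ideal $\qq$ has boundedly many generators of bounded degree. Taking homogeneous components, we find boundedly many $w$-homogeneous generators of bounded weight. The substitution $x\mapsto x^{w(x)}$ on the variables of $C$ is flat and turns $w$ into the standard grading. So Proposition \ref{prop:AH}(2) gives a bounded number $w_0$ such that all the spaces
\[
L_i=\Tor_i^C(C/\qq,K)
\]
are concentrated in weights at most $w_0$.

Let $H$ be the span of the variables of $C$. As a representation of $\widetilde G$, it is a sum of copies of irreducible representations from a fixed finite list. The Koszul complex shows that $L_i$ is a subquotient of $C\otimes\bigwedge^iH$. All weights of $H$ are positive, so each irreducible summand of $L_i$ occurs in $H^{\otimes j}$ for some $j\leq w_0$. Hence all these summands belong to a finite set $\mathcal L$ that depends only on $w_0$. We write a member of $\mathcal L$ as $L(-e)$, where $L$ is an irreducible representation of $G$ placed in degree $e$.

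Since $\widetilde G$ is linearly reductive, the minimal free resolution of $C/\qq$ can be chosen equivariantly, with terms $C\otimes L_i$. Taking $G$-invariants gives an exact complex of graded $S$-modules
\[
0\longrightarrow(C\otimes L_p)^G\longrightarrow\cdots\longrightarrow(C\otimes L_0)^G\longrightarrow S/P\longrightarrow0 .
\]
Each term $(C\otimes L_i)^G$ is a direct sum of modules $(B\otimes L)^G[y_1,\dots,y_k](-e)$ with $L(-e)\in\mathcal L$. By Lemma \ref{lem:covariants},
\[
\reg S/P\leq\max\{\rho(L)+e\mid L(-e)\in\mathcal L\},
\]
and the right-hand side is bounded.
\end{proof}

We now turn to counterexamples, and $K$ is again an arbitrary field. For an ideal $(h_1,\dots,h_N)$ of a polynomial ring $R$, McCullough and Peeva \cite{MP} introduced the Rees-like algebra $R[h_1z,\dots,h_Nz,z^2]$. Its equations record the syzygies of the $h_j$. We use the same mechanism, with new generators that keep the multidegree small.

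Let $R=K[u_1,\dots,u_k,v_1,\dots,v_l]$ and consider nonzero polynomials
\begin{equation}\label{eq:h}
h_j=q_jr_j-p_j\qquad(j=1,\dots,N),
\end{equation}
where $p_j,q_j\in K[u]$ and $r_j\in K[v]$ have degree at most one, and $N\geq 1$. Let $\pp$ be the kernel of the $R$-algebra homomorphism
\[
R[\tau,\gamma_1,\dots,\gamma_N]\longrightarrow K(u,v,z),\qquad
\tau\longmapsto z^2,\quad \gamma_j\longmapsto c_j=\frac{r_j+p_jz}{1+q_jz}.
\]
A direct computation gives
\begin{equation}\label{eq:c}
q_jc_j-p_j=\frac{h_j}{1+q_jz},\qquad c_j-r_j=-\frac{z\,h_j}{1+q_jz}.
\end{equation}

Partition the variables $u,v,\tau,\gamma$ into $n$ parts. We require that each part is contained in $\{u_1,\dots,u_k\}$, or is contained in $\{\tau,v_1,\dots,v_l\}$, or consists of variables $\gamma_j$ with the same $q_j$. Let $P$ be the multihomogenization of $\pp$, with one new variable for each part. It is a $\ZZ^n$-graded prime, and it stays prime over every extension of $K$.

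\begin{lemma}\label{lem:two}
One has $\mu(P)\leq2$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Put $\xi_i=zu_i$ and consider the affine space with coordinates $z,\xi,v$. By \eqref{eq:c} we have $z=(r_1-c_1)/(q_1c_1-p_1)$, so this space is birational to the variety $X$ of $P$. Identify a dense open subset $\Omega$ of it, on which $z$ and all $1+q_jz$ are invertible, with an open subset of $X$.

The expressions $p_jz$ and $q_jz$ are linear in $z$ and $\xi$. Take a linear form in one block, restrict it to $\Omega$, and clear its denominator, which is $z$, $1$ or some $1+q_jz$. The result has degree at most one in $z,\xi,v$, except for a multiple of $z^2$ in the block of $\tau$. In a system of such equations, we can eliminate $z^2$ from all but one.

Let $\Lambda$ be a general linear section of type $a$, with $|a|=\dim X$. By (B1), the finite scheme $X\cap\Lambda$ lies in $\Omega$. So it is open in a scheme defined inside an affine linear space by at most one equation, of degree at most two. Its length is therefore at most two.
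\end{proof}

\begin{lemma}\label{lem:syz}
If $P$ is generated in degree at most $D$, then the syzygy module of $h_1,\dots,h_N$ is generated by vectors whose entries have degree less than $D$.
\end{lemma}

\begin{proof}
For $F\in R[\tau,\gamma]$, let $\overline F\in R$ be obtained by setting $\tau=0$ and $\gamma_j=r_j$. Define
\[
\delta(F)=\big(\,\overline{\partial F/\partial\gamma_1},\dots,\overline{\partial F/\partial\gamma_N}\,\big)\in R^N.
\]
The entries of $\delta(F)$ have degree less than $\deg F$. By \eqref{eq:c} we have $c_j\equiv r_j-h_jz$ modulo $z^2$ in $R[[z]]$. Hence
\[
F(z^2,c)\equiv\overline F-z\sum_j\delta(F)_j\,h_j\pmod{z^2}.
\]
If $F\in\pp$, it follows that $\overline F=0$ and that $\delta(F)$ is a syzygy. Moreover $\delta(F'F)=\overline{F'}\,\delta(F)$ for every $F'$.

Every syzygy $(g_1,\dots,g_N)$ arises in this way. Indeed, by \eqref{eq:c} the polynomial
\[
F_j=\gamma_j-r_j-\tau q_j(q_j\gamma_j-p_j)
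\]
is sent to $-zh_j$. So $F=\sum_jg_jF_j$ lies in $\pp$, and $\delta(F)=(g_1,\dots,g_N)$. Thus $\delta$ maps generators of $\pp$ to generators of the syzygy module. Dehomogenizing generators of $P$ finishes the proof.
\end{proof}

For the first application we take the $h_j$ from a Kronecker pencil, one of the standard sources of indecomposable quadruples of subspaces.

\begin{theorem}\label{four}
Over every field and for every $m\geq1$, there is a $\ZZ^4$-graded prime $P$, with at most $m+2$ variables in each block, such that $\mu(P)\leq2$ and $P$ has a minimal generator of degree greater than $m$.
\end{theorem}

\begin{proof}
Let $R=K[u_0,\dots,u_m,v_1,\dots,v_m]$. Put $\lambda=u_0$ and $v_0=u_{m+1}=0$, and consider the polynomials
\[
h_i=v_i-u_i\quad(1\leq i\leq m),\qquad h_j'=\lambda v_j-u_{j+1}\quad(0\leq j\leq m).
\]
They have the form \eqref{eq:h}, with $q=1$ in the first group and $q=\lambda$ in the second. As the four parts we take $\{u_0,\dots,u_m\}$, $\{\tau,v_1,\dots,v_m\}$, and the variables $\gamma$ of each of the two groups. Then $\mu(P)\leq2$ by Lemma \ref{lem:two}.

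The $2m+1$ polynomials span the free $K[\lambda]$-module with basis $u_1,\dots,u_m,v_1,\dots,v_m$. So their module of $K[\lambda]$-linear relations has rank one. It contains the relation
\[
\sum_{j=0}^m\lambda^{m-j}h_j'-\sum_{i=1}^m\lambda^{m-i+1}h_i=0 .
\]
One coefficient of this relation is $1$, so it is a generator. Setting $u_i=v_i=0$ for all $i\geq1$ maps the syzygy module over $R$ onto this module of relations. Hence every generating set of the syzygy module contains a vector with an entry of degree at least $m$. Now apply Lemma \ref{lem:syz}.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $K$ be algebraically closed of characteristic zero, and let $n,d\geq1$. Consider all $\ZZ^n$-graded primes $P$ over $K$ with $\mu(P)\leq d$, in any number of variables. The following are equivalent:
\begin{itemize}
\item[(i)] Their regularities are bounded.
\item[(ii)] The degrees of their minimal generators are bounded.
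\item[(iii)] $d=1$ or $n\leq3$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{prop:brion} and Theorem \ref{main} show that (iii) implies (i), and (i) clearly implies (ii). If $d\geq2$ and $n\geq4$, then the primes of Theorem \ref{four}, extended by $n-4$ further blocks, violate (ii).
\end{proof}

Finally we let $n$ grow and keep the blocks small. For $\mu(P)=1$ the generators have degree at most $n$. Allowing the coefficient $2$ already produces the growth of the Mayr--Meyer ideals.

\begin{theorem}\label{doubly}
There is an $\varepsilon>0$ such that, over every field and for all large $n$, some $\ZZ^n$-graded prime $P$ with $m_1=\dots=m_n=2$ and $\mu(P)\leq2$ has a minimal generator of degree at least $2^{2^{\varepsilon n}}$.
\end{theorem}

\begin{proof}
By \cite{MM,BS} there is a constant $\kappa$ with the following property. For each $r\geq1$ there are at most $\kappa r$ nonconstant forms $\varphi_i$, in a polynomial ring $K[y]$ with at most $\kappa r$ variables, such that each $\varphi_i$ has degree at most $\kappa$ and at most two terms, and every generating set of their syzygy module has an entry of degree at least $2^{2^r}$.

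Let $\mathcal M$ consist of the variables of $K[y]$ and all nonconstant monomials dividing a term of some $\varphi_i$. Then $|\mathcal M|=O(r)$. Let $R$ have variables $u_\omega$ and $v_\omega$ for $\omega\in\mathcal M$. Fix a factorization $\omega=\omega'\omega''$ in $\mathcal M$ for each $\omega$ of degree at least two. Let $\ell_i$ be the linear form obtained from $\varphi_i$ by replacing each of its monomials $\omega$ by $u_\omega$. As the polynomials \eqref{eq:h} we take
\[
v_\omega-u_\omega,\qquad u_{\omega'}v_{\omega''}-u_\omega,\qquad \ell_i .
\]
The surjection $\pi\colon R\to K[y]$ with $\pi(u_\omega)=\pi(v_\omega)=\omega$ sends $\ell_i$ to $\varphi_i$. Its kernel is generated by the polynomials of the first two kinds. So applying $\pi$ to the coefficients of the $\ell_i$ maps the syzygies of our polynomials onto the syzygies of the $\varphi_i$. This multiplies degrees by at most $\kappa$.

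Make every variable a part of its own. We obtain a prime $P$ with $O(r)$ blocks of two variables each. Lemma \ref{lem:two} gives $\mu(P)\leq2$, and by Lemma \ref{lem:syz} the ideal $P$ needs a generator of degree greater than $2^{2^r}/\kappa$. For a given $n$, take $r$ as large as possible and add unused blocks.
\end{proof}

\end{document}
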